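\documentclass[10pt]{article}

\usepackage{amsthm,amsmath,amssymb,mathrsfs}

\newcommand{\A}{\mathcal A}
\newcommand{\Ai}{\mathcal A^\infty}
\newcommand{\Af}{\mathfrak A}
\newcommand{\Sch}{\mathscr S}
\newcommand{\K}{\mathscr K}
\newcommand{\Hi}{\mathcal H}
\newcommand{\Li}{\mathcal L}
\newcommand{\Th}{\Theta}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\sy}[2]{[\![#1,#2]\!]}
\newcommand{\CP}{\mathcal A\rtimes_\Theta^\kappa\Xi}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{Rieffel deformation and twisted crossed products:\\ a short proof of the stable isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an action of a symplectic vector space on a $C^*$-algebra, Belti\c t\u a and M\u antoiu proved that an explicit integral transform identifies the Rieffel deformation, tensored with the compact operators, with the twisted crossed product. We give a short proof of their theorem. The two algebras are faithfully represented in the same Hilbert space, and a linear change of variables shows that the transform carries one representation into the other.
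\end{abstract}

\section{Introduction}

Let a symplectic vector space $\Xi$ act continuously on a $C^*$-algebra $\A$ by automorphisms $\Th_X$. Rieffel \cite{Rie} uses the symplectic form to deform the product of smooth elements, and obtains by completion a $C^*$-algebra $\Af$. The same form defines a $2$-cocycle $\kappa$, hence a twisted crossed product $\CP$. Belti\c t\u a and M\u antoiu \cite[Th.~5.1]{BM} showed that an explicit transform $M$, the canonical mapping (see also \cite{Ma}), extends to an isomorphism $\K\otimes\Af\to\CP$, where $\K$ is a copy of the compact operators.

Their proof has two parts. A computation with fourfold oscillatory integrals shows that $M$ is multiplicative on a space of Schwartz functions. The harder part is that $M$ is isometric. For this the Schwartz space is identified with the smooth vectors of an action involving two Heisenberg groups, and the Blackadar--Cuntz theory of differential seminorms \cite{BC} is applied. Cabral, Forger and Melo \cite{CFM} later gave criteria for the uniqueness of a $C^*$-norm that address the same kind of question; these also go through smooth functional calculus.

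The proof given here rests on the single identity
\begin{equation}\label{intro}
L_f\,R_a=\Lambda\big(M(a\otimes f)\big).
\end{equation}
Here $L$ is the representation that defines the norm of $\Af$, $R$ is right Weyl multiplication by scalar symbols, and $\Lambda$ is a regular representation of the twisted crossed product. Taking adjoints in (\ref{intro}) shows that $L$ and $R$ commute. Since $R$ represents the compact operators, the left side then defines a faithful representation of $\K\otimes\Af$. As $\Lambda$ is faithful too, $M$ is at once multiplicative and isometric.

From Rieffel's theory we use only the construction of $\Af$. We need no smooth functional calculus, no description of smooth vectors and no duality theorem, and every integral in the proofs converges absolutely. The faithfulness of $\Lambda$ is proved rather than deduced from amenability. The algebra $\A$ need not be unital or separable.

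The closest earlier argument is Neshveyev's \cite[Th.~1.1 and 2.1]{Ne}, and we take from it the idea of comparing $L$ with a regular representation. He proves in this way that the \emph{untwisted} crossed products of $\A$ and $\Af$ are isomorphic, a property on which Kasprzak's approach \cite{Kp} is based. At the $C^*$-level he relies on Rieffel's theorem that the opposite deformation of $\Af$ is $\A$. He notes that his map differs from $M$ by a Fourier transform, but does not derive the theorem of \cite{BM}. For deformations defined in the style of \cite{Kp}, a stable isomorphism with an iterated twisted crossed product is proved in \cite{NT}. Our two lemmas in Section \ref{reps} are classical in substance: the first is the Hilbert--Schmidt picture of the Weyl calculus, and the second is Fell's absorption argument followed by a Fourier transform.

\section{The algebras associated to a symplectic action}\label{algs}

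This section contains the definitions, with the conventions of \cite{BM}, and the standard facts that go with them.

Let $(\Xi,\sy{\cdot}{\cdot})$ be a real symplectic space of dimension $2n$ and $\Th$ a strongly continuous action of $\Xi$ on a $C^*$-algebra $\A$. Lebesgue measure is normalized so that
$$
(\mathcal Fu)(X)\equiv\widehat u(X):=\int_\Xi dY\,e^{-i\sy XY}u(Y)
$$
is unitary; then $\mathcal F^2={\rm id}$. We write $\odot$ for algebraic tensor products. Tensor products of $C^*$-algebras are spatial.

\medskip
\emph{The twisted crossed product.} Put $\kappa(X,Y):=e^{-\frac i2\sy XY}$. The space $L^1(\Xi;\A)$ is a Banach $^*$-algebra for $G^\diamond(X):=G(-X)^*$ and
\begin{equation}\label{diamond}
(G_1\diamond G_2)(X):=\int_\Xi dY\,\kappa(X,Y)\,\Th_{(Y-X)/2}[G_1(Y)]\,\Th_{Y/2}[G_2(X-Y)].
\end{equation}
It embeds densely in its enveloping $C^*$-algebra $\CP$, whose norm we denote by $\|\cdot\|_\rtimes$. Each non-degenerate representation $\rho$ of $\CP$ is the integrated form of a covariant pair \cite{BS,PR}. For the product (\ref{diamond}) this means that
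\begin{equation}\label{rho}
\rho(G)=\int_\Xi dP\;r\big(\Th_{P/2}[G(P)]\big)\,U_P\,,
\end{equation}
where $r$ is a non-degenerate representation of $\A$ and $U$ is a strongly continuous family of unitaries with
\begin{equation}\label{cov}
U_P\,r(g)\,U_P^*=r(\Th_P g),\qquad U_PU_Q=e^{\frac i2\sy PQ}\,U_{P+Q}\,.
\end{equation}
The operators $r(g)$ and $U_P$ come from extending $\rho$ to two multipliers of $L^1(\Xi;\A)$, the point mass $g$ at $0$ and the unit point mass at $P$. As $\kappa$ is continuous, this requires no separability.

\medskip
\emph{The Rieffel deformation} \cite[Ch.~2--4]{Rie}. The smooth vectors of $\Th$ form a dense subspace $\Ai$ of $\A$. It is a Fr\'echet space for the seminorms $\|\delta^\alpha f\|_\A$, where $\delta_1,\dots,\delta_{2n}$ are the generators of $\Th$. It is a Fr\'echet $^*$-algebra for the involution of $\A$ and the oscillatory product
$$
f\#g:=2^{2n}\int_\Xi\int_\Xi dY dZ\,e^{2i\sy YZ}\,\Th_Y(f)\,\Th_Z(g).
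$$
For the translation action $(\mathcal T_Y\phi)(X):=\phi(X-Y)$ on functions, this product is written $\sharp$. If $\phi$ is bounded together with all its derivatives and $\psi$ is a Schwartz function, then $\phi\,\sharp\,\psi$ is a Schwartz function. Integrating first in $Z$ and putting $P=2Y$ gives
\begin{equation}\label{sharp}
(\phi\,\sharp\,\psi)(X)=\int_\Xi dP\,e^{-i\sy XP}\,\phi(X-P/2)\,\widehat\psi(P).
\end{equation}

Let $\mathcal E$ be the Hilbert $\A$-module completion of $\Sch(\Xi;\A)$ for $\langle u,v\rangle:=\int u^*v$. For $f\in\Ai$ set $\widetilde f(X):=\Th_{-X}(f)$ and $L_fu:=\widetilde f\,\sharp\,u$. Then $L$ is a continuous injective $^*$-morphism from $(\Ai,\#)$ to the adjointable operators on $\mathcal E$, and $\Af$ is by definition the completion of $\Ai$ for $\|f\|_\Af:=\|L_f\|$. (Using $\Th_X(f)$ for $\widetilde f(X)$ gives the same norm, because the reflection $X\mapsto-X$ is unitary and preserves $\sharp$.)

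Suppose that $\A$ acts faithfully and non-degenerately in a Hilbert space $\Hi$. Then $u\otimes h\mapsto u(\cdot)h$ identifies $\mathcal E\otimes_\A\Hi$ with $L^2(\Xi;\Hi)$, and $T\mapsto T\otimes1$ is injective on adjointable operators \cite[Ch.~4]{La}. So we may regard $L$ as a \emph{faithful representation of $\Af$ in $L^2(\Xi;\Hi)$}, with
\begin{equation}\label{L}
(L_fu)(X)=\int_\Xi dP\,e^{-i\sy XP}\,\Th_{P/2-X}(f)\,\widehat u(P)
\end{equation}
for $f\in\Ai$ and $u\in\Sch(\Xi)\odot\Hi$. Indeed, this is (\ref{sharp}) when $u=b\otimes gh$ with $g\in\A$, and the vectors $gh$ are total in $\Hi$.

\medskip
\emph{The tensor product.} Let $\K(\Xi)$ be the deformation of $C_0(\Xi)$ for the action $\mathcal T$. Cutting off smooth vectors shows that $\Sch(\Xi)$ is dense in it. The Schwartz space $\Sch(\Xi;\Ai)$ is the completed projective tensor product of $\Sch(\Xi)$ and $\Ai$ \cite[Ch.~44, 50, 51]{Tr}. In \cite{BM} it is also written $\Sch(\Xi;\Af^\infty)$. It carries the pointwise involution and the continuous product $\square$ determined by
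$$
(a\otimes f)\,\square\,(b\otimes g)=(b\,\sharp\,a)\otimes(f\#g).
$$
Note the order in the first factor. To keep track of it we write $\K$ for $\K(\Xi)$ with the product reversed. Thus $\K\otimes\Af$ is the algebra denoted by $\K(\Xi)\otimes\Af$ in \cite[Th.~5.1]{BM}. The identity on elementary tensors extends to a continuous $^*$-morphism with dense range
$$
j:\big(\Sch(\Xi;\Ai),\square\big)\to\K\otimes\Af .
$$
This is the natural inclusion; its injectivity will come out of the proof.

\section{The regular representations}\label{reps}

From now on we fix a faithful non-degenerate representation $\rho$ of $\CP$ in a Hilbert space $\Hi$, with covariant pair $(r,U)$. Then $r$ is faithful: if $r(g)=0$, then (\ref{rho}) and (\ref{cov}) give $\rho(b\otimes g)=0$ for all $b\in L^1(\Xi)$, so $g=0$. We therefore omit $r$ from the notation. The algebra $\Af$ acts faithfully in $L^2(\Xi;\Hi)$ by (\ref{L}), and we now represent $\K$ and $\CP$ in the same space.

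Let $\Li:=L^2(\mathbb R^n)$. In suitable symplectic coordinates, the Weyl calculus is a unitary map $\Op$ from $L^2(\Xi)$ onto the Hilbert--Schmidt operators in $\Li$, with $\Op(a\,\sharp\,b)=\Op(a)\Op(b)$ and $\Op(\overline a)=\Op(a)^*$ for $a,b\in\Sch(\Xi)$ \cite[Ch.~2]{Fo}. For $a\in\Sch(\Xi)$ define an operator on $\Sch(\Xi)\odot\Hi$ by $R_au:=u\,\sharp\,a$, that is,
\begin{equation}\label{R}
(R_au)(X)=\int_\Xi dQ\,e^{-i\sy XQ}\,\widehat a(Q)\,u(X-Q/2).
\end{equation}

\begin{Lemma}\label{right}
There are an isomorphism $\tau$ from $\K$ onto the compact operators $\mathbb K(\Li)$ and a unitary identification $L^2(\Xi;\Hi)\cong\Li\otimes(\Li\otimes\Hi)$ under which $R_a=\tau(a)\otimes1$ for all $a\in\Sch(\Xi)$.
\end{Lemma}

\begin{proof}
To compute the norm of $a$ in $\K(\Xi)$, represent $C_0(\Xi)$ by the direct sum of the evaluations at all points $W\in\Xi$. Then (\ref{L}) is the direct sum of the operators $u\mapsto a(W+\cdot)\,\sharp\,u$ in $L^2(\Xi)$. Each is conjugate by a translation to $u\mapsto a\,\sharp\,u$, which is left multiplication by $\Op(a)$ on Hilbert--Schmidt operators. Hence $\|a\|_{\K(\Xi)}=\|\Op(a)\|$. Since $\Op[\Sch(\Xi)]$ is dense in $\mathbb K(\Li)$, the transpose $\tau(a):=\Op(a)^t$ extends to an isomorphism $\K\to\mathbb K(\Li)$.

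Identify $u\in L^2(\Xi)$ with the integral kernel of $\Op(u)^t$, an element of $\Li\otimes\Li$. As $\Op(u\,\sharp\,a)^t=\tau(a)\Op(u)^t$, the map $u\mapsto u\,\sharp\,a$ becomes $\tau(a)\otimes1$. Now tensor with $\Hi$.
\end{proof}

For $G\in L^1(\Xi;\A)$ define an operator in $L^2(\Xi;\Hi)$, of norm at most $\|G\|_{L^1}$, by
\begin{equation}\label{Lambda}
[\Lambda(G)u](X):=\int_\Xi dQ\,e^{-i\sy XQ}\,\Th_{Q/2-2X}[G(Q)]\,u(X-Q/2).
\end{equation}

\begin{Lemma}\label{regular}
$\Lambda$ extends to a faithful representation of $\CP$.
\end{Lemma}

\begin{proof}
Consider the unitary $(Vu)(X):=U_{2X}\,u(X)$. By (\ref{cov}) we have $U_{2X}\Th_{-2X}(g)=g\,U_{2X}$ and $e^{-i\sy XQ}U_{2X}=U_QU_{2X-Q}$. Therefore
$$
[V\Lambda(G)u](X)=\int_\Xi dQ\;\Th_{Q/2}[G(Q)]\,U_Q\,(Vu)(X-Q/2).
$$
Applying $\mathcal F$ and using (\ref{rho}), we get
$$
[\mathcal FV\Lambda(G)u](Z)=\rho(\gamma_ZG)\,(\mathcal FVu)(Z),\qquad(\gamma_ZG)(Q):=e^{\frac i2\sy QZ}G(Q).
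$$
So $\Lambda(G)$ is conjugate, by the fixed unitary $\mathcal FV$, to multiplication by the norm continuous function $Z\mapsto\rho(\gamma_ZG)$. Each $\gamma_Z$ is a $^*$-automorphism of $L^1(\Xi;\A)$ and thus preserves the enveloping norm. It follows that $\Lambda$ is a $^*$-morphism and that $\|\Lambda(G)\|=\sup_Z\|\rho(\gamma_ZG)\|=\|G\|_\rtimes$.
\end{proof}

\section{The canonical mapping}

\begin{Definition}[\cite{BM}]
The canonical mapping is given on $\Sch(\Xi;\Ai)$ by
\begin{equation}\label{M}
[M(F)](X):=\int_\Xi dY\,e^{-i\sy XY}\,\Th_Y[F(Y)].
\end{equation}
\end{Definition}

As observed in \cite{BM}, $M$ is a linear homeomorphism of $\Sch(\Xi;\Ai)$. Indeed, $M=\mathcal F\circ C_+$, where $(C_\pm F)(Y):=\Th_{\pm Y}[F(Y)]$. The maps $C_\pm$ are inverse to each other. They are continuous because $\Th$ preserves the seminorms of $\Ai$ and $\partial_kC_\pm F=C_\pm(\partial_kF\pm\delta_kF)$.

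\begin{Proposition}\label{key}
For all $a\in\Sch(\Xi)$ and $f\in\Ai$ one has
$$
L_fR_a=\Lambda\big(M(a\otimes f)\big)=R_aL_f\,.
$$
\end{Proposition}

\begin{proof}
All the operators are bounded, so it suffices to check the first equality on $u\in\Sch(\Xi)\odot\Hi$. Take the Fourier transform of (\ref{R}), put $X=Z+Q/2$ and use $\mathcal F\widehat a=a$:
$$
\begin{aligned}
\widehat{R_au}(P)&=\int_\Xi\int_\Xi dZ\,dQ\,e^{-i\sy PZ}\,e^{-i\sy{Z+P/2}{Q}}\,\widehat a(Q)\,u(Z)\\
&=\int_\Xi dZ\,e^{-i\sy PZ}\,a(Z+P/2)\,u(Z).
\end{aligned}
$$
Inserting this in (\ref{L}) gives the absolutely convergent integral
$$
(L_fR_au)(X)=\int_\Xi\int_\Xi dP\,dZ\,e^{-i\sy{X-Z}{P}}\,a(Z+P/2)\,\Th_{P/2-X}(f)\,u(Z).
$$
Substitute $Z=X-Q/2$ and $P=2(Y-X)+Q$. The Jacobian has modulus $1$, and
$$
Z+P/2=Y,\qquad P/2-X=(Q/2-2X)+Y,\qquad\sy{X-Z}{P}=\sy XQ+\sy QY .
$$
The integral becomes
$$
\int_\Xi dQ\,e^{-i\sy XQ}\,\Th_{Q/2-2X}\Big[\int_\Xi dY\,e^{-i\sy QY}a(Y)\,\Th_Y(f)\Big]\,u(X-Q/2).
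$$
The bracket is $[M(a\otimes f)](Q)$, so the first equality follows from (\ref{Lambda}).

It is immediate from (\ref{M}) that $M(\overline a\otimes f^*)^\diamond=M(a\otimes f)$. Since $L$, $R$ and $\Lambda$ preserve adjoints, the first equality gives
\[
R_aL_f=(L_{f^*}R_{\overline a})^*=\Lambda\big(M(\overline a\otimes f^*)\big)^*=\Lambda\big(M(a\otimes f)\big).\qedhere
\]
\end{proof}

\section{The $C^*$-algebraic isomorphism}

\begin{Theorem}[Belti\c t\u a--M\u antoiu]\label{main}
The canonical mapping extends to a $C^*$-isomorphism $\K\otimes\Af\to\CP$. That is, $j$ is injective and there is a $C^*$-isomorphism $\overline M$ between these algebras with $\overline M\circ j=M$.
\end{Theorem}

\begin{proof}
Write $L^2(\Xi;\Hi)=\Li\otimes(\Li\otimes\Hi)$ as in Lemma \ref{right}. By Proposition \ref{key} and density, $L(\Af)$ lies in the commutant of $\mathbb K(\Li)\otimes1$, which is $1\otimes\mathbb B(\Li\otimes\Hi)$. Hence $L=1\otimes L'$ for a representation $L'$ of $\Af$, and $L'$ is faithful because $L$ is. A tensor product of faithful representations is faithful on the spatial tensor product, so $\Phi:=\tau\otimes L'$ is a faithful representation of $\K\otimes\Af$.

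Since $\Phi(a\otimes f)=R_aL_f$, Proposition \ref{key} says that
\begin{equation}\label{final}
\Phi\circ j=\Lambda\circ M
\end{equation}
on $\Sch(\Xi)\odot\Ai$. Both sides are continuous, so (\ref{final}) holds on all of $\Sch(\Xi;\Ai)$. The right side is injective, hence so is $j$.

The range of $j$ is dense in $\K\otimes\Af$. The range of $M$ is $\Sch(\Xi;\Ai)$, which is dense in $L^1(\Xi;\A)$ and therefore in $\CP$. By (\ref{final}), the faithful representations $\Phi$ and $\Lambda$ thus have the same range, and $\overline M:=\Lambda^{-1}\circ\Phi$ is the required isomorphism.
\end{proof}

\section{Applications}

The algebraic statement from which the original proof starts, \cite[Prop.~4.2]{BM}, is now a consequence of the theorem.

\begin{Corollary}
$M$ is an isomorphism of Fr\'echet $^*$-algebras from $\big(\Sch(\Xi;\Ai),\square\big)$ onto $\big(\Sch(\Xi;\Ai),\diamond\big)$.
\end{Corollary}

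\begin{proof}
It is a linear homeomorphism, and it equals the $^*$-morphism $\overline M\circ j$.
\end{proof}

Since $\K\cong\mathbb K(\Li)$, Theorem \ref{main} shows that $\Af$ and $\CP$ are stably isomorphic. The consequences drawn in \cite[Sect.~6]{BM}, concerning ideals, equivariant morphisms, $K$-theory and nuclearity, use the theorem only through its statement and formula (\ref{M}). They follow as explained there.

\begin{thebibliography}{99}

\bibitem{BM} I. Belti\c t\u a and M. M\u antoiu, \emph{Rieffel deformation and twisted crossed products}, arXiv:1208.6548.

\bibitem{BC} B. Blackadar and J. Cuntz, \emph{Differential Banach algebra norms and smooth subalgebras of $C^*$-algebras}, J. Operator Theory \textbf{26} (1991), 255--282.

\bibitem{BS} R. C. Busby and H. A. Smith, \emph{Representations of twisted group algebras}, Trans. Amer. Math. Soc. \textbf{149} (1970), 503--537.

\bibitem{CFM} R. A. H. M. Cabral, M. Forger and S. T. Melo, \emph{Differential norms and Rieffel algebras}, arXiv:2110.02380.

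\bibitem{Fo} G. B. Folland, \emph{Harmonic Analysis in Phase Space}, Ann. of Math. Studies \textbf{122}, Princeton University Press, 1989.

\bibitem{Kp} P. Kasprzak, \emph{Rieffel deformation via crossed products}, J. Funct. Anal. \textbf{257} (2009), 1288--1332.

\bibitem{La} E. C. Lance, \emph{Hilbert $C^*$-Modules}, London Math. Soc. Lecture Note Series \textbf{210}, Cambridge University Press, 1995.

\bibitem{Ma} M. M\u antoiu, \emph{Modulation spaces and representations for Rieffel's quantization}, arXiv:1010.0411.

\bibitem{Ne} S. Neshveyev, \emph{Smooth crossed products of Rieffel's deformations}, Lett. Math. Phys. \textbf{104} (2014); arXiv:1307.2016.

\bibitem{NT} S. Neshveyev and L. Tuset, \emph{Deformation of $C^*$-algebras by cocycles on locally compact quantum groups}, Adv. Math. \textbf{254} (2014); arXiv:1301.4897.

\bibitem{PR} J. A. Packer and I. Raeburn, \emph{Twisted crossed products of $C^*$-algebras}, Math. Proc. Cambridge Philos. Soc. \textbf{106} (1989), 293--311.

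\bibitem{Rie} M. A. Rieffel, \emph{Deformation quantization for actions of $\mathbb R^d$}, Mem. Amer. Math. Soc. \textbf{106} (1993), no.~506.

\bibitem{Tr} F. Tr\`eves, \emph{Topological Vector Spaces, Distributions and Kernels}, Academic Press, 1967.

\end{thebibliography}

\end{document}
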